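# Relative order and spectrum in right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delgado, Ventura and Zakharov proved that relative orders, spectra, sets of roots and pure closures of finitely generated subgroups are computable in $F_n\times\mathbb Z^m$. We extend this to every right-angled Artin group whose graph has no induced square and no induced path on four vertices, and we show that it fails in every other right-angled Artin group. In particular, the group $A(P_4)$, which has decidable membership problem, has undecidable order and purity problems and a finitely generated subgroup with spectrum $\mathbb N$. We also answer a question of the same authors on the subgroup intersection problem.

## 1. Introduction

Let $H\le G$ and $g\in G$. The *order* $\operatorname{ord}_H(g)$ is the least $k\ge1$ with $g^k\in H$, and is $0$ if there is no such $k$. A *root* of $H$ is an element of nonzero order. The *spectrum* is
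$$\operatorname{Spec}(G,H)=\{\operatorname{ord}_H(g):g\in G\}\subseteq\mathbb N=\{0,1,2,\dots\}.$$
For a set $\pi$ of primes, $H$ is *$\pi$-pure* if $g^p\in H$ with $p\in\pi$ implies $g\in H$. The *$\pi$-pure closure* of $H$ is the smallest $\pi$-pure subgroup containing it. We omit $\pi$ when it is the set of all primes. Thus $H$ is pure exactly when its spectrum lies in $\{0,1\}$. In algorithms, subgroups are given by finite generating sets.

Write $A(\Gamma)$ for the right-angled Artin group (RAAG) of a graph $\Gamma$. A finite graph, and its RAAG, is called *Droms* if it has no induced square $C_4$ and no induced four-vertex path $P_4$.

### Previous results

Purity in free groups is decidable [BMMW, KM]. Delgado, Ventura and Zakharov [DVZ2] proved that finitely generated subgroups of $F_n\times\mathbb Z^m$ have finite spectra, and that orders, spectra, sets of elements of a given order and pure closures are computable. In $A(C_4)=F_2\times F_2$ they found a finitely generated subgroup with spectrum $\mathbb N$, and proved it undecidable whether a fixed prime lies in the spectrum. To my knowledge, finiteness and computability of spectra had not been settled for any other RAAG without an induced square.

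The following related results are known.

- Subgroup membership is decidable in $A(\Gamma)$ if $\Gamma$ is chordal (Kapovich–Weidmann–Myasnikov [KWM]) and undecidable otherwise (Mihailova [Mih], Kazachkov [Ka]). Kazachkov also showed that membership in a product of two finitely generated subgroups of $A(P_4)$ is undecidable.
- Rational subset membership is decidable in exactly the Droms RAAGs (Lohrey–Steinberg [LS]). Since $\operatorname{ord}_H(g)\neq0$ if and only if $1\in H\{g,g^2,\dots\}$, the order of a single element is computable in Droms groups.
- The *subgroup intersection problem* is to decide whether $H\cap K$ is finitely generated and, if so, to compute generators. It is solvable in Droms groups [DVZ1]. That paper asks whether it is solvable in $A(P_4)$, and whether its solvability characterises Droms groups among RAAGs.

For the order problem and the intersection problem, these results leave open the chordal graphs with an induced $P_4$.

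### New results

**Theorem A.** *Let $G$ be a Droms group and $H\le G$ a finitely generated subgroup. The following hold, with algorithms that take $H$ as input.*

1. *One can compute a finite set $W$ of roots of $H$ such that, for every $k\ge1$,*
$$\{g:\operatorname{ord}_H(g)=k\}=\bigsqcup_{\substack{w\in W\\ \operatorname{ord}_H(w)=k}}\ \bigcup_{h\in H}h^{-1}(I_w\,w)h,\qquad I_w=\bigcap_{i=0}^{k-1}w^{-i}Hw^i .$$
2. *The spectrum is finite and computable. It contains $0$ if and only if $H$ has infinite index. The function $\operatorname{ord}_H$ is computable.*
3. *For every set of primes $\pi$, the $\pi$-pure closure of $H$ is finitely generated. Its generators can be computed if $\pi$ is decidable.*

**Theorem B.** *Let $G=A(\Gamma)$, where $\Gamma$ is finite and not Droms.*

1. *From a two-counter machine $\mathcal M$ one can compute a finitely generated subgroup $H_{\mathcal M}\le G$ with*
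$$\operatorname{Spec}(G,H_{\mathcal M})=\begin{cases}\mathbb N&\text{if $\mathcal M$ halts when started with empty counters,}\\ \{0,1\}&\text{otherwise.}\end{cases}$$
2. *There are a fixed finitely generated $H\le G$ and a computable sequence $g_n\in G$ such that $\{n:\operatorname{ord}_H(g_n)\ne0\}$ is undecidable, and no computable function of $n$ bounds $\operatorname{ord}_H(g_n)$.*

Together these give a classification.

**Theorem C.** *For a finite graph $\Gamma$ and $G=A(\Gamma)$, the following are equivalent. Here $H$ ranges over finitely generated subgroups.*

1. *$\Gamma$ is Droms.*
2. *Every $\operatorname{Spec}(G,H)$ is finite.*
3. *It is decidable whether $\operatorname{Spec}(G,H)$ is finite.*
4. *For some (equivalently, every) $k\ge2$, it is decidable whether $k\in\operatorname{Spec}(G,H)$.*
5. *It is decidable whether $H$ is pure.*
6. *Some algorithm outputs, for each $H$, a finite generating set of its pure closure.*
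7. *$\operatorname{ord}_H(g)$ is computable from $H$ and $g$.*
8. *It is decidable whether $\operatorname{ord}_H(g)=0$.*
9. *An upper bound for $\operatorname{ord}_H(g)$ is computable from $H$ and $g$.*
10. *The subgroup intersection problem is solvable in $G$.*

The equivalence of (1) and (10) answers both parts of the question in [DVZ1]. Part of the classification extends to all Artin groups.

**Corollary D.** *For a finitely generated Artin group, the following are equivalent: it is subgroup separable; all its finitely generated subgroups have finite spectra; $\operatorname{ord}_H(g)$ is computable from $H$ and $g$.*

Droms groups need not have the Howson property, and we do not claim that the subgroups $I_w$ in Theorem A are finitely generated. We treat orders in subgroups only, whereas for free groups [DVZ2] also treats cosets.

**Sources of ideas.** The induction in Section 3 follows the pattern of [DVZ1] and uses the orbit viewpoint of [DVZ2]. Encoding machines by maps between arithmetic progressions goes back to Minsky [Min] and Conway [Co]. The weighted lines of Section 4 are a combinatorial form of the cylinders with which Kazachkov [Ka] encodes reachability in $A(P_4)$. Section 5 uses the tree traversal familiar from reversible computation [LMT]. The main new construction is in Section 6, where the periodic points of all group elements must be controlled at once.

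## 2. Preliminaries

Groups act on the right. The spectrum of $H$ is the set of lengths of orbits of elements of $G$ on $H\backslash G$, with $0$ standing for an infinite orbit. Besides standard facts on free products, HNN extensions and Bass–Serre trees, we use the following.

**(F1)** A nontrivial Droms group is either $G'*G''$ or $G'\times\mathbb Z$, where $G',G''$ are Droms groups on fewer vertices [Dr].

**(F2)** If $\Gamma$ is chordal, in particular if it is Droms, then membership in finitely generated subgroups of $A(\Gamma)$ is uniformly decidable, and finite presentations of these subgroups are computable [KWM, Corollary 1.3].

The presentation may be taken on the given generators. Indeed, one can search for an epimorphism from the presented group onto the subgroup. It is an isomorphism because finitely generated residually finite groups are Hopfian.

**(F3)** RAAGs are bi-orderable [DT]. Hence they are torsion-free and have *unique roots*: $u^k=v^k$ with $k\ge1$ implies $u=v$.

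A *two-counter machine* has a finite state set $Q$, a start state $q_0$ and a halting state $q_h\neq q_0$. Its configurations are the triples $(q,\alpha,\beta)\in Q\times\mathbb N^2$. Each state $q\ne q_h$ has exactly one instruction, of one of these forms:

- increase a specified counter and go to $q'$;
- if a specified counter is positive, decrease it and go to $q'$; otherwise go to $q''$.

By adding states, we always arrange that $q',q''\ne q$ and that the machine empties both counters before halting.

**(F4)** There is a machine $\mathcal U$ for which the set of $n$ such that $\mathcal U$ halts from $(q_0,n,0)$ is undecidable [Min]. Consequently the set of machines that do not halt from $(q_0,0,0)$ is not computably enumerable.

Put
$$J_n=\langle b,c,a_1,\dots,a_n,d_1,\dots,d_n\mid [b,c],\ [a_i,b],\ [d_i,c]\ (1\le i\le n)\rangle .$$
Then $J_1=A(P_4)$, and we write its generators as $a,b,c,d$.

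**Lemma 2.1.**

1. *If $H\le K\le G$, then $\operatorname{Spec}(K,H)\subseteq\operatorname{Spec}(G,H)$. If $K$ is pure in $G$, the two spectra have the same nonzero elements. In particular, purity is transitive.*
2. *An induced subgraph of $\Gamma$ generates a pure subgroup of $A(\Gamma)$.*
3. *There are embeddings with pure image $J_n\to A(P_4)$ and $F_n\times F_n\to F_2\times F_2$, computable from $n$.*

*Proof.* (1) Orders do not depend on the ambient group, and if $K$ is pure then it contains every root of $H$.

(2) Let $\rho$ be the retraction onto the subgroup. If $g^k$ lies in the subgroup, then $\rho(g)^k=g^k$, so $g=\rho(g)$ by (F3).

(3) The existence of embeddings $J_n\to A(P_4)$ is known [KK], but we need purity. Let $v$ be a vertex of a graph $\Gamma$ with exactly one neighbour $v'$. Then $A(\Gamma)$ is the HNN extension of $A(\Gamma-v)$ in which $v$ centralises $v'$. The kernel of the exponent sum in $v$ is the amalgam of the groups $v^{-i}A(\Gamma-v)v^i$, $i\in\mathbb Z$, over $\langle v'\rangle$. This is the RAAG on $\mathbb Z$ copies of $\Gamma-v$ glued at $v'$. It is pure because the quotient is torsion-free.

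Apply this to $v=a$ in $P_4$, and use (2). The elements $b,c,d$ and $a_i=a^{-i}ca^i$ $(1\le i\le n)$ generate a pure RAAG subgroup whose graph has the edges $bc$, $cd$ and $a_ib$. Now apply it to $v=d$ in this graph. The elements $b,c,a_i$ and $d_i=d^{-i}bd^i$ $(1\le i\le n)$ generate a pure copy of $J_n$.

Similarly, the elements $y^{-i}xy^i$ $(1\le i\le n)$ generate a pure copy of $F_n$ in $F(x,y)$. Take its direct square. ∎

## 3. Droms groups

### 3.1. Subgroups of the two kinds of product

For a group $K$ acting on a set, $K_x$ denotes the stabiliser of $x$. The next lemma is the usual Stallings core for free products.

**Lemma 3.1.** *Let $G=G'*G''$ be a free product of Droms groups, let $H\le G$ be finitely generated, and put $X=H\backslash G$. Given finitely many points of $X$, one can compute a finite set $C\subseteq X$, containing them and $x_0=H$, with the following properties. Here $K$ is either free factor.*

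1. *If $x,xg\in C$ and $g=g_1\cdots g_r$ is the normal form, then every $xg_1\cdots g_i$ lies in $C$.*
2. *For $x,y\in C$, one can compute a finite generating set of $K_x$, decide whether $y\in xK$, and if so find an element of $K$ carrying $x$ to $y$.*
3. *A point fixed by a nontrivial element of $K$ lies in $CK$. A point fixed by a cyclically reduced element with at least two syllables lies in $C$.*

*Proof.* In the Schreier graph of $X$, trace from $x_0$ words for the generators of $H$ and for the given points. They form a finite connected subgraph $\Delta$, computable by (F2). Let $C$ be its vertex set.

Every element of $H$ is represented by a loop in $\Delta$ at $x_0$. Hence, if $x,xg\in C$, then $g$ is represented by a path in $\Delta$ from $x$ to $xg$. Take a shortest such path. No nonempty subpath represents $1$, since it would be closed and could be deleted. So its maximal subpaths labelled in a single factor spell the normal form of $g$. This proves (1).

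If $g\in K$, the path uses only edges labelled in $K$. Thus (2) can be read off from the finite subgraph of $\Delta$ formed by those edges.

For (3), let $x=x_0u$ be fixed by $g$. If $1\ne g\in K$, write $u=u'v$, where $v\in K$ and $u'$ does not end with a $K$-syllable. Then $u'(vgv^{-1})u'^{-1}$ is the normal form of an element of $H$. By (1), $x_0u'\in C$, so $x\in CK$.

If $g$ is cyclically reduced with at least two syllables, then for large $N$ the normal forms of $ug^N$ and $g^Nu^{-1}$ concatenate to the normal form of $ug^{2N}u^{-1}\in H$. By (1), $x=x_0ug^N\in C$. ∎

Now let $G'$ be Droms, $N$ a finitely generated abelian group, and $E\le G'\times N$ finitely generated. Let $P$ be the projection of $E$ to $G'$. By (F2) we can compute a presentation of $P$ on the projected generators. Evaluating its relators on the generators of $E$ gives generators of $E\cap N$. So we can compute the homomorphism $\psi:P\to N/(E\cap N)$ defined by
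$$(u,z)\in E\iff u\in P\ \text{ and }\ \psi(u)=z+(E\cap N).\tag{$*$}$$

### 3.2. Intersections

An intersection of finitely generated subgroups may be infinitely generated. We only need its images in finitely generated abelian groups.

**Proposition 3.2.** *Let $G$ be a Droms group. Given finitely generated $H_1,\dots,H_k\le G$, one can do the following.*

1. *Given $g_1,\dots,g_k\in G$, decide whether $\bigcap_i H_ig_i$ is nonempty.*
2. *Given homomorphisms $\varphi_i:H_i\to M$ to a finitely generated abelian group, compute generators of the image of $\bigcap_iH_i$ under $\varphi=\sum_i\varphi_i$.*

Once these answers are known, an element of a nonempty intersection, or a preimage of an element of the image, can be found by enumeration.

*Proof.* We use induction along (F1). The trivial group is clear.

*Case $G=G'*G''$.* Take $C_i\subseteq H_i\backslash G$ as in Lemma 3.1, containing $H_ig_i$ in part (1). Put $C=\prod_iC_i$, and let $G$ act diagonally on $\prod_iH_i\backslash G$.

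For $y,z\in C$ and a factor $K$, the set of elements of $K$ carrying $y$ to $z$ is empty or an intersection of cosets of the groups $K_{y_i}$. By Lemma 3.1(2) and induction, we can decide whether it is nonempty. If it is, draw an edge from $y$ to $z$ labelled by one of its elements. By Lemma 3.1(1), two points of $C$ are in the same $G$-orbit exactly when they are connected in this finite graph. Applying this to $x=(H_i)_i$ and $(H_ig_i)_i$ proves (1).

For each $y$ in the component of $x$, choose $p_y\in G$ with $xp_y=y$, taking $p_x=1$. Reading normal forms from $x$ shows that $G_x=\bigcap_iH_i$ is generated by

- the elements $p_y\,e\,p_z^{-1}$, for the edges from $y$ to $z$ in this component with label $e$, and
- the subgroups $p_yK_yp_y^{-1}$, for $y$ in this component and both factors $K$.

Here $K_y=\bigcap_iK_{y_i}$. The image of $p_yK_yp_y^{-1}$ is computed by induction in $K$, using the homomorphisms $v\mapsto\varphi_i(p_yvp_y^{-1})$ on $K_{y_i}$. This proves (2).

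*Case $G=G'\times\mathbb Z$.* Apply $(*)$ to $E_i=\{(h,\varphi_i(h)):h\in H_i\}\le G'\times(\mathbb Z\times M)$. We obtain subgroups $P_i\le G'$, quotients $D_i$ of $\mathbb Z\times M$, and maps $\psi_i:P_i\to D_i$. By induction we can compute the image $V$ of $\bigcap_iP_i$ in $\bigoplus_iD_i$ under $(\psi_i)_i$.

By $(*)$, $\varphi(\bigcap_iH_i)$ consists of the sums $\sum_i\mu_i$, with $\mu_i\in M$, such that for some $z\in\mathbb Z$ the tuple $((z,\mu_i))_i$ maps into $V$. Linear algebra over $\mathbb Z$ computes this group, proving (2).

For (1), take $M=0$ and write $g_i=(u_i,z_i)$. By induction, decide whether $\bigcap_iP_iu_i$ is empty. If it is, so is $\bigcap_iH_ig_i$. Otherwise write it as $(\bigcap_iP_i)u$. Then $\bigcap_iH_ig_i$ is nonempty exactly when
$$\big(z-z_i-\psi_i(uu_i^{-1})\big)_i\in V\quad\text{for some }z\in\mathbb Z,$$
which is again a question of linear algebra. ∎

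### 3.3. Finitely many classes of roots

A *cycle* in $X=H\backslash G$ is a tuple $(x_i)_{i\in\mathbb Z/k}$ of distinct points such that some $g\in G$ satisfies $x_ig=x_{i+1}$ for all $i$. A root $g$ of order $k$ gives the cycle
$$\operatorname{cyc}(g)=(H,Hg,\dots,Hg^{k-1}).$$
For $h\in H$ we have $\operatorname{cyc}(h^{-1}gh)=\operatorname{cyc}(g)h$. Call two roots *equivalent* if their cycles lie in the same $H$-orbit. Every cycle can be translated to start at $H$, so classes of roots correspond bijectively to $G$-orbits of cycles.

**Proposition 3.3.** *If $G$ is Droms and $H$ is finitely generated, one can compute a finite set of roots of $H$ that meets every equivalence class.*

*Proof.* Again we use induction along (F1).

*Case $G=G'*G''$.* Take $C$ from Lemma 3.1. Cycles of length one form a single orbit. Consider a cycle of length $k\ge2$ shifted by $g$. After translating the cycle and conjugating $g$, we may assume that $g$ lies in a factor or is cyclically reduced with at least two syllables. The element $g^k\neq1$ fixes every entry.

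If $g$ lies in a factor $K$, then by Lemma 3.1(3) the cycle is a cycle of the $K$-set $yK\cong K_y\backslash K$, for some $y\in C$. Induction gives a finite list of these up to translation.

Otherwise all entries lie in $C$, again by Lemma 3.1(3). There are finitely many tuples of distinct points of $C$. Proposition 3.2(1) decides which are cycles, since the elements carrying $Hu$ to $Hv$ form a coset of $u^{-1}Hu$.

*Case $G=G'\times\mathbb Z$.* Let $P$ and $\psi:P\to D=\mathbb Z/(H\cap\mathbb Z)$ be given by $(*)$. If $(u,z)$ is a root of $H$, then $u$ is a root of $P$. After conjugating by an element of $H$, we may assume that $u$ has the same cycle in $P\backslash G'$ as one of the finitely many roots $w$ supplied by induction.

Fix such a $w$, let $r=\operatorname{ord}_P(w)$, and put $I=\bigcap_{j=0}^{r-1}w^{-j}Pw^j$. Then $w$ normalises $I$, and $u=vw$ with $v\in I$. Define homomorphisms $\eta:I\to D^r$ and $\xi:I\times\mathbb Z\to D^r$ by
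$$\eta(v)=\big(\psi(w^jvw^{-j})\big)_{j\in\mathbb Z/r},\qquad \xi(v,z)=\eta(v)-(z,\dots,z).$$
The index can be taken modulo $r$ because $w^r\in P$ and $D$ is abelian. If $\sigma$ is the cyclic shift of $D^r$, then $\eta(wvw^{-1})=\sigma\eta(v)$. So the image $U$ of $\xi$ is $\sigma$-invariant. It is computable by Proposition 3.2(2).

Write $\xi(v,z)=(\xi_j)_j$. Since $(vw)^i=v\,(wvw^{-1})\cdots(w^{i-1}vw^{1-i})\,w^i$, we have
$$H(vw,z)^i=H\big(w^i,\,-\xi_0-\dots-\xi_{i-1}\big)\qquad(i\ge0).\tag{$**$}$$
The right side is well defined, as its second coordinate only matters modulo $H\cap\mathbb Z$. Thus $\xi(v,z)$ determines whether $(vw,z)$ is a root, and determines its cycle if so.

If $D$ is finite, all the elements $(vw,z)$ are roots, and it suffices to take one for each element of $U$.

Suppose $D=\mathbb Z$. By $(**)$, $(vw,z)$ is a root exactly when $\sum_j\xi_j=-\psi(w^r)$. The solutions in $U$ form either the empty set or a coset of
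$$U_0=\Big\{\zeta\in U:\sum_j\zeta_j=0\Big\}.$$
For $y\in I$, conjugation by $(y,\psi(y))\in H$ replaces $v$ by $y^{-1}v(wyw^{-1})$. It therefore adds $(\sigma-1)\eta(y)$ to $\xi(v,z)$. Since $\sigma$ fixes constant vectors, $(\sigma-1)\eta(I)=(\sigma-1)U$. So the class of a root depends only on $\xi(v,z)$ modulo $(\sigma-1)U$.

For $\zeta\in U_0$ we have $\sum_{j=0}^{r-1}\sigma^j\zeta=0$, and hence
$$r\zeta=\sum_{j=0}^{r-1}(1-\sigma^j)\zeta\in(\sigma-1)U .$$
Thus $U_0/(\sigma-1)U$ is finite. Compute representatives of the solutions modulo $(\sigma-1)U$, and take one root for each. ∎

### 3.4. Proof of Theorem A

**(1)** Equivalence of roots is decidable by Proposition 3.2(1). So Proposition 3.3 yields a finite set $W$ with exactly one root in each class. The roots with the same cycle as $w$ are the elements of $I_ww$. The class of $w$ is therefore $\bigcup_{h\in H}h^{-1}(I_ww)h$.

**(2)** The nonzero elements of the spectrum are the orders of the elements of $W$. Their maximum, together with (F2), lets us compute $\operatorname{ord}_H$.

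If $H$ has finite index, then $0$ is not in the spectrum. We prove the converse by induction, so assume $0\notin\operatorname{Spec}(G,H)$.

- If $G=G'\times\mathbb Z$, then $H\cap\mathbb Z\neq0$, and the projection of $H$ has finite index in $G'$ by induction. So $H$ has finite index.
- If $G=G'*G''$, fix $1\ne g\in G'$. Every point of $H\backslash G$ is fixed by a nontrivial power of $g$, so $H\backslash G=CG'$ by Lemma 3.1(3). Each orbit $yG'$ with $y\in C$ is finite, by induction applied to $G'_y\le G'$.

To decide whether $0$ is in the spectrum, search for an element of order $0$, and in parallel build the Schreier graph using (F2). Exactly one of these processes terminates.

**(3)** Write $b_1(S)=\dim H_1(S;\mathbb Q)$. We claim that a nontrivial subgroup $S$ of a Droms group has $b_1(S)>0$, and is finitely generated if $b_1(S)<\infty$. This follows by induction along (F1). For free products, use the Kurosh theorem and the additivity of $b_1$. For $G'\times\mathbb Z$, the projection $S'$ of $S$ satisfies $b_1(S')\le b_1(S)$, and the kernel of $S\to S'$ is a subgroup of $\mathbb Z$.

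Put $H_0=H$. Let $H_{i+1}$ be generated by the roots of $H_i$ whose order has all its prime factors in $\pi$. By (1), $H_{i+1}$ is generated by $H_i$ and finitely many such roots, which can be computed if $\pi$ is decidable. The union $S=\bigcup_iH_i$ is the $\pi$-pure closure of $H$.

Every generator of $H_{i+1}$ has a positive power in $H_i$, so the image of $H$ spans the rational abelianisation of $S$. By the claim, $S$ is finitely generated. Hence the chain stabilises. We detect the first equality $H_i=H_{i+1}$ using (F2), and then $S=H_i$. ∎

## 4. Line systems

The group $J_n$ is a multiple HNN extension of $B=\langle b,c\rangle\cong\mathbb Z^2$. Its stable letters are the $a_i$ and $d_i$. A stable letter $s$ centralises $z_s$, where $z_{a_i}=b$ and $z_{d_i}=c$. A word is *reduced* if it has no subword $s^{-\varepsilon}\beta s^{\varepsilon}$, where $\varepsilon=\pm1$ and $\beta$ is a word in $b,c$ representing a power of $z_s$.

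A **line system** for $J_n$ consists of the following data.

- A set $Y=\Lambda\times\mathbb Z$ with $\Lambda$ finite. Each *line* $\{\ell\}\times\mathbb Z$ has an integer *weight* $m_\ell\ge1$, and $B$ acts by
$$(\ell,x)\cdot b=(\ell,x+1),\qquad(\ell,x)\cdot c=(\ell,x+m_\ell).$$
- For each stable letter $s$, a partial injection $y\mapsto y\cdot s$ of $Y$ that has $\langle z_s\rangle$-invariant domain and commutes with $z_s$.
- A base point $y_0=(\ell_0,0)$.

Since $\langle z_s\rangle$ has finitely many orbits on $Y$, this is a finite amount of data. Each word $w$ defines a partial injection $y\mapsto y\cdot w$ by composition.

**Lemma 4.1.** *If $y\cdot w$ is defined and $w'$ is a reduced word representing the same element as $w$, then $y\cdot w'$ is defined and equals $y\cdot w$.*

*Proof.* Replacing a subword $s^{-\varepsilon}\beta s^\varepsilon$ as above by $\beta$ keeps $y\cdot w$ defined and does not change it. So we may assume $w$ is reduced. By Britton's lemma, two reduced words for the same element differ by relations of $B$ and by moves $z_s^{\pm1}s^{\varepsilon}\leftrightarrow s^{\varepsilon}z_s^{\pm1}$. These do not change the partial map. ∎

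The *subgroup of the line system* is
$$H=\{g\in J_n:\ y_0\cdot w=y_0\text{ for some word $w$ representing }g\}.$$

**Lemma 4.2.**

1. *$H$ is finitely generated, and generators can be computed from the line system.*
2. *Suppose $y=y_0\cdot p$ and $y\cdot w^i$ are defined. Then $pw^ip^{-1}\in H$ if and only if $y\cdot w^i=y$.*
3. *If $k\ge2$ lies in $\operatorname{Spec}(J_n,H)$, then some word has a periodic point of exact period $k$ in $Y$.*

*Proof.* (1) The points reachable from $y_0$ form a computable union of lines. For each such line $\ell$, choose a word $p_\ell$ with $y_0\cdot p_\ell=(\ell,0)$, taking $p_{\ell_0}$ empty. Put $p_{(\ell,x)}=p_\ell b^x$. By the usual telescoping argument, $H$ is generated by the elements
$$\gamma(y,t)=p_y\,t\,p_{y\cdot t}^{-1},$$
where $y$ is reachable and $t$ is a generator defined at $y$.

We have $\gamma(y,b)=1$, and $\gamma((\ell,x),c)=p_\ell\,cb^{-m_\ell}p_\ell^{-1}$ does not depend on $x$. For a stable letter $s$,
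$$\gamma(y,z_s)\,\gamma(y\cdot z_s,s)=\gamma(y,s)\,\gamma(y\cdot s,z_s).$$
So it suffices to take the finitely many elements $\gamma(y,c)$, together with $\gamma(y,s)$ for one $y$ in each reachable $\langle z_s\rangle$-orbit in the domain of $s$.

(2) If $y\cdot w^i=y$, then $pw^ip^{-1}$ fixes $y_0$. Conversely, suppose $pw^ip^{-1}$ is represented by a word $h$ fixing $y_0$. The words $hp$ and $pw^i$ are both defined at $y_0$ and represent the same element. By Lemma 4.1 they have the same endpoint, so $y=y\cdot w^i$.

(3) Let $\operatorname{ord}_H(g)=k$. By cyclic reduction, $g=uwu^{-1}$, where either $w\in B$, or $w$ contains a stable letter and all its powers are reduced words.

Suppose $w\in B$. Choose $u$ with as few stable letters as possible. Since $B$ is abelian, we may assume that $u$ is empty or ends with some $s^{\pm1}$. In the latter case $w\notin\langle z_s\rangle$ by minimality, so $w^k\notin\langle z_s\rangle$. In both cases $uw^ku^{-1}$ is reduced. By Lemma 4.1, $y=y_0\cdot u$ is defined and $y\cdot w^k=y$. But $w$ acts on each line as a translation, so $y\cdot w=y$. Then $g\in H$, a contradiction.

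So $w$ is of the second kind. Let $N$ be a large multiple of $k$. Reducing $uw^N$ gives a reduced word $p$ ending with $w$. Reducing $w^Nu^{-1}$ gives a reduced word $q$ beginning with $w$. Then $pw^kq$ is reduced and represents $g^{2N+k}\in H$. By Lemma 4.1, $y=y_0\cdot p$ and $y\cdot w^k$ are defined. Since $pw^ip^{-1}=g^i$, part (2) shows that $y$ has exact period $k$ under $w$. ∎

## 5. Orders in $A(P_4)$

Let $Q$ be a finite set. A *progression* in $Q\times\mathbb Z$ is a set $\{q\}\times(r+m\mathbb Z)$ with $m\ge1$. A permutation of $Q\times\mathbb Z$ is *piecewise affine* if it is given by finitely many formulas
$$(q_j,\ r_j+m_jz)\longmapsto(q'_j,\ r'_j+m'_jz)\qquad(z\in\mathbb Z,\ j\in E),$$
with $m_j,m'_j\ge1$, whose domains partition $Q\times\mathbb Z$. Two progressions are disjoint or meet in a progression, so these permutations are closed under composition.

**Lemma 5.1.** *Let $f$ be a piecewise affine permutation of $Q\times\mathbb Z$ and let $q\in Q$. There is a finitely generated $H\le A(P_4)$ such that, for all $x\in\mathbb Z$, the order $\operatorname{ord}_H(b^x\,dad\,b^{-x})$ is the period of $(q,x)$ under $f$, or $0$ if this point is not periodic.*

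*Proof.* Let $m$ be a common multiple of all the $m_j$ and $m'_j$. Take $Y=Y_0\sqcup Y_1\sqcup Y_2$, where $Y_0=Q\times\mathbb Z$, and $Y_1,Y_2$ are copies of $E\times\mathbb Z$. The lines of $Y_0$ have weight $m$. Line $j$ has weight $m/m_j$ in $Y_1$ and weight $m/m'_j$ in $Y_2$.

Let $a$ act as the identity map $Y_1\to Y_2$. This commutes with $b$. Let $d$ act by
$$Y_0\to Y_1:\ (q_j,r_j+m_jz)\mapsto(j,z),\qquad Y_2\to Y_0:\ (j,z)\mapsto(q'_j,r'_j+m'_jz).$$
This is injective, and commutes with $c$ by the choice of weights. The word $dad$ acts on $Y_0$ as $f$. Take the base point $(q,0)$ and apply Lemma 4.2(1) and (2). ∎

**Proposition 5.2.** *Theorem B(2) holds for $A(P_4)$.*

*Proof.* Let $Q$ be the state set of the machine $\mathcal U$ of (F4). For an instruction at $q$, put $p=2$ or $p=3$ according to the counter it uses. Associate with it the following *rules*, in which $z$ ranges over $\mathbb Z$:

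- for an increment, $(q,z)\mapsto(q',5pz)$;
- for a test, $(q,pz)\mapsto(q',5z)$, and $(q,r+pz)\mapsto(q'',5r+5pz)$ for each $0<r<p$.

Call the rules $\rho_1,\dots,\rho_s$. Their domains are pairwise disjoint, and each is a bijection between progressions on different lines. They simulate $\mathcal U$ when the configuration $(q,\alpha,\beta)$ at time $t$ is encoded as $(q,2^\alpha3^\beta5^t)$.

Draw an edge $y\to y\rho_i$ whenever $y\rho_i$ is defined. Let $T_n$ be the connected component of $y_n=(q_0,2^n)$. Its vertices have positive coordinates and bounded degree. Each vertex has at most one outgoing edge, and each edge raises the $5$-adic valuation by one. Hence $T_n$ is a tree, since a vertex of least valuation on a circuit would have two outgoing edges.

If $\mathcal U$ does not halt on $n$, then $T_n$ is infinite. Suppose it halts after $t$ steps. Then the forward path from $y_n$ ends at a vertex of valuation $t$ with no outgoing edge. The property of flowing to this vertex is preserved along edges in both directions. So every vertex of $T_n$ flows to it, in at most $t$ steps. Thus $t<|T_n|<\infty$.

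Let $\tau_i$ be the involution that equals $\rho_i$ on its domain, $\rho_i^{-1}$ on its image, and the identity elsewhere. Then $f=\tau_1\cdots\tau_s$ is piecewise affine. We claim that $y_n$ is $f$-periodic exactly when $T_n$ is finite, and that its period is then $|T_n|$.

Consider the permutation $\Phi(y,i)=(y\tau_i,i+1)$ of $T_n\times\mathbb Z/s$. The $\Phi$-orbit $O$ of $(y_n,1)$ has $s$ times as many elements as the $f$-orbit of $y_n$. It therefore suffices to show that if $O$ is finite, then $O=T_n\times\mathbb Z/s$.

If $O$ is finite, it traces a closed walk, with pauses, in the tree $T_n$. Such a walk crosses every edge it uses in both directions, and each edge belongs to just one rule. Hence $(y,i)\in O$ implies $(y\tau_i,i)\in O$. Applying $\Phi$ gives $(y,i+1)\in O$. Since $T_n$ is connected, the claim follows.

By Lemma 5.1 there is a fixed $H$ such that $g_n=b^{2^n}dad\,b^{-2^n}$ has order $0$ if $\mathcal U$ does not halt on $n$, and order greater than the running time otherwise. Both assertions now follow from (F4). ∎

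## 6. Spectra in $A(P_4)$

A word may translate points by arbitrary powers of $b$, and this destroys information stored in one coordinate. We therefore store the counters in the *difference* of two coordinates. The system is designed so that two points can change their order on a line only by passing through a halting computation.

### 6.1. Construction

Fix a machine $\mathcal M$. We use two copies of it. In copy $1$ the two counters are assigned the primes $2,3$, and in copy $2$ the primes $5,7$. Put $N_1=6$ and $N_2=35$.

We define a finite directed graph $\Theta$. Its vertices are a vertex $o$ and the pairs $(q,j)\in Q\times\{1,2\}$, with $(q_h,1)$ and $(q_h,2)$ identified to one vertex $\omega$. The *fibre* over $o$ is $Y_o=\mathbb Z$. The fibre over any other vertex $v$ is $Y_v=\{0,1\}\times\mathbb Z$. A point $(t,x)$ is said to lie on *track* $t$ and to have *coordinate* $x$.

Each edge $e:v\to v'$ carries a partial injection $f_e$ from $Y_v$ to $Y_{v'}$ and a pair of positive integers $(m_e,n_e)$, as in the table. The increment, decrement and zero-test edges are drawn for the corresponding instructions of $\mathcal M$ in each copy $j$, with $p$ the prime of the counter concerned.

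| Type | Edge | $f_e$ | $(m_e,n_e)$ |
|---|---|---|---|
| entry, one for each residue $r$ coprime to $N_j$ | $o\to(q_0,j)$ | $x\mapsto(0,x)$ on $N_j\mathbb Z$, and $x\mapsto(1,x)$ on $r+N_j\mathbb Z$ | $(N_j,N_j)$ |
| increment | $(q,j)\to(q',j)$ | $(t,x)\mapsto(t,px)$ | $(1,p)$ |
| decrement | $(q,j)\to(q',j)$ | $(t,px)\mapsto(t,x)$ | $(p,1)$ |
| zero test, one for each $0<r<p$ | $(q,j)\to(q'',j)$ | identity on $(\{0\}\times p\mathbb Z)\cup(\{1\}\times(r+p\mathbb Z))$ | $(p,p)$ |
| shift | $\omega\to\omega$ | $(t,x)\mapsto(t,x+t)$ | $(1,1)$ |
| scale | $o\to o$ | $6x\mapsto35x$ | $(6,35)$ |

In every case the domain of $f_e$ is invariant under translation by $m_e$, and $f_e$ converts translation by $m_e$ into translation by $n_e$.

We turn this into a line system. The lines of each $Y_v$ get weight $1$. For each edge $e:v\to v'$, add two more fibres: a copy $Y_e^-$ of $Y_v$ with all weights $m_e$, and a copy $Y_e^+$ of $Y_{v'}$ with all weights $n_e$. Use three stable letters belonging only to $e$:
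$$Y_v\xrightarrow{\ a_e\ }Y_e^-\xrightarrow{\ d_e\ }Y_e^+\xrightarrow{\ a'_e\ }Y_{v'} .$$
The letters $a_e,a'_e$ act as the identity maps between copies, and so commute with $b$. The letter $d_e$ acts as $f_e$, and so commutes with $c$.

This is a line system for $J_n$, where $n$ is twice the number of edges and unused stable letters act by the empty map. The base point is $0\in Y_o$. Let $H$ be its subgroup. By Lemma 4.2, $H$ is finitely generated and computable from $\mathcal M$, and $\operatorname{ord}_H(b)=0$. So the spectrum contains $0$ and $1$.

### 6.2. The halting case

**Lemma 6.1.** *If $\mathcal M$ halts from $(q_0,0,0)$, then $\operatorname{Spec}(J_n,H)=\mathbb N$.*

*Proof.* The word $a_ed_ea'_e$ acts as $f_e$. So the composite of the maps $f_e^{\pm1}$ along any walk in $\Theta$ is realised by a word.

Let $x$ be coprime to $N_j$. We claim there is a walk $W_j(x)$ from $o$ to $\omega$ that sends $x$ to $(1,x)$ and every $y\in N_j\mathbb Z$ to $(0,y)$.

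Start with the entry edge for $r\equiv x\pmod{N_j}$, and follow the computation in copy $j$, whose primes we call $p_1,p_2$. When the counters are $(\alpha,\beta)$, the points are at $(1,\lambda x)$ and $(0,\lambda y)$, where $\lambda=p_1^\alpha p_2^\beta$. Increments are always defined. If a tested counter with prime $p$ is positive, then $p\mid\lambda$, so the decrement is defined on all the points. If it is zero, then $p\nmid\lambda x$ and $p\mid\lambda y$, so the zero test with $r\equiv\lambda x\pmod p$ is defined on all of them. At the end the counters are empty and $\lambda=1$. This proves the claim.

Given $k\ge2$, put $x_i=6^i\,35^{k-i}$ for $0\le i\le k$. Then $x_0$ is coprime to $6$, $x_k$ is coprime to $35$, and $x_1,\dots,x_{k-1}$ are divisible by both $6$ and $35$.

Follow $W_1(x_0)$, then the $(x_k-x_0)$-th power of the shift loop, then $W_2(x_k)$ backwards. This closed walk sends $x_0$ to $x_k$ and fixes $x_1,\dots,x_{k-1}$. Finally apply the scale loop, which sends $x_i$ to $x_{i-1}$ for $1\le i\le k$. The composite acts as the $k$-cycle
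$$x_0\mapsto x_{k-1}\mapsto\dots\mapsto x_1\mapsto x_0 .$$
Since $x_0=y_0\cdot b^{x_0}$, Lemma 4.2(2) gives an element of order $k$ in $H$. ∎

### 6.3. The non-halting case

**Lemma 6.2.** *If $\mathcal M$ does not halt from $(q_0,0,0)$, then $\operatorname{Spec}(J_n,H)=\{0,1\}$.*

*Proof.* Suppose not. By Lemma 4.2(3), some word $w$ has a periodic orbit $O$ with at least two points. Elements of $B$ act on lines by translations, so $w$ contains a stable letter.

The domain and the image of each stable letter each lie in one fibre, and $B$ preserves fibres. So at each stage of reading $w$, all points of $O$ are in one fibre. An element of $B$ translates all the lines of a fibre by the same amount, because they have equal weights.

Identify $Y_e^-$ and $Y_e^+$ with the fibres of which they are copies. Then reading $w$ moves all points of $O$ along one closed walk in $\Theta$. The moves are the maps $f_e^{\pm1}$, interspersed with translations common to all the points.

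Suppose the walk avoids $o$. Then every move preserves tracks and is increasing on each track. So $O$ lies on one line and $w$ permutes it by an increasing map. This is impossible.

We may therefore permute the moves cyclically so that the walk starts at $o$ and $O\subseteq\mathbb Z$. We show that the moves preserve the order of any two points of $O$ from one visit to $o$ to the next. This gives the same contradiction.

Translations and the scale loop, in either direction, preserve order. It remains to consider an excursion that leaves $o$ by an entry edge into some copy $j$ and first returns by an entry edge read backwards. Entry edges preserve coordinates, and tracks do not change in between. If the two points enter on the same track, every move preserves their order.

Suppose they enter on different tracks. Let $\delta$ be the coordinate of the point on track $1$ minus that of the point on track $0$. Initially $\delta$ is coprime to $N_j$. Until the walk reaches $\omega$, every move multiplies $\delta$ by a positive number, namely $1$, $p$ or $1/p$. So it is enough to show that the excursion never reaches $\omega$.

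Let $p_1,p_2$ be the primes of copy $j$, and let $v_p$ denote the $p$-adic valuation. Up to and including the first arrival at $\omega$, associate with the pair of points over $(q,j)$ the configuration
$$\big(q,\ v_{p_1}(\delta),\ v_{p_2}(\delta)\big).$$
Initially this is $(q_0,0,0)$. Translations do not change it. Crossing an edge forwards performs one correct step of $\mathcal M$:

- An increment multiplies $\delta$ by $p$.
- If a decrement is defined on both points, then $p\mid\delta$. So the counter is positive, and it drops by one.
- If a zero test is defined on both points, then $\delta\equiv r\not\equiv0\pmod p$. So the counter is zero, and $\delta$ is unchanged.

It follows that crossing an edge backwards replaces the configuration by one of its predecessors. Since $\mathcal M$ is deterministic, it halts from a configuration if and only if it halts from the successor of that configuration. So $\mathcal M$ halts from none of the configurations that occur. In particular the state $q_h$ does not occur, and $\omega$ is never reached. ∎

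By Lemmas 6.1, 6.2 and 2.1, the image of $H$ under the pure embedding $J_n\to A(P_4)$ satisfies Theorem B(1).

## 7. The classification

The following lemma transfers both constructions to products of free groups, through Mihailova's fibre product [Mih].

**Lemma 7.1.** *From a finitely generated $H\le J=A(P_4)$ one can compute a finitely generated $\widehat H\le F_8\times F_8$, and from a word $g$ in the generators of $J$ an element $\widehat g$, with $\operatorname{ord}_{\widehat H}(\widehat g)=\operatorname{ord}_H(g)$. If $H$ is pure, then so is $\widehat H$.*

*Proof.* The double $L=J*_H\bar J$ has a computable finite presentation on eight generators. Put
$$\widehat H=\{(u,v)\in F_8\times F_8:\ u=v\text{ in }L\}.$$
This group is generated by the pairs $(x,x)$ and $(1,r)$, for the generators $x$ and relators $r$ of $L$. Put $\widehat g=(g,\bar g)$. In $L$ we have $g^k=\bar g^k$ exactly when $g^k\in H$, so the orders agree.

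Suppose $H$ is pure. It suffices to show that $L$ has unique roots. Let $\rho:L\to J$ identify the two factors. This map is injective on each vertex stabiliser of the Bass–Serre tree. If $u^k=v^k$ with $k\ge1$, then $\rho(u)=\rho(v)$ by (F3). So it is enough to show that $uv^{-1}$ fixes a vertex.

If $u^k$ is hyperbolic, then $u$ and $v$ induce the same translation of the same axis, which $uv^{-1}$ therefore fixes. Otherwise $u$ and $v$ are elliptic. Edge stabilisers are pure in the adjacent vertex stabilisers. Moving edge by edge from a vertex fixed by $u$, we see that $u$ fixes every vertex fixed by $u^k=v^k$. So $u$ and $v$ have a common fixed vertex. ∎

**Proof of Theorem B.** Sections 5 and 6 prove it for $A(P_4)$. Lemma 7.1 gives both statements for $F_8\times F_8$, and Lemma 2.1 then gives them for $F_2\times F_2=A(C_4)$. If $\Gamma$ is not Droms, then $A(\Gamma)$ contains $A(P_4)$ or $A(C_4)$ as a pure subgroup by Lemma 2.1(2). Now apply Lemma 2.1(1). ∎

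**Proof of Theorem C.** If $\Gamma$ is Droms, then (2)–(9) follow from Theorem A, and (10) is the main theorem of [DVZ1].

Suppose $\Gamma$ is not Droms. Theorem B(1) and (F4) refute (2)–(5), and Theorem B(2) refutes (7)–(9).

If (6) held, purity would be semidecidable: compute generators of the pure closure, and enumerate $H$ until all of them appear. By Theorem B(1), the non-halting machines would then be computably enumerable, contrary to (F4).

Finally, $H\cap\langle g\rangle$ is cyclic, so an algorithm as in (10) would compute generators for it. Since $G$ is torsion-free, $\operatorname{ord}_H(g)\neq0$ exactly when $g=1$ or $H\cap\langle g\rangle\ne1$. The word problem in $G$ is solvable, so (10) implies (8), and therefore fails too. ∎

**Proof of Corollary D.** An Artin group that is not subgroup separable contains $A(P_4)$ or $A(C_4)$ ([Fo]; see also [GN]). Orders do not depend on the ambient group. So, by Theorem B, it has a finitely generated subgroup with spectrum $\mathbb N$, and its order function is not computable.

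By Almeida and Lima [AL], a subgroup separable Artin group $G$ is built from Artin groups of rank at most two by free products and direct products with $\mathbb Z$. Each such building block has a finite-index subgroup that is free or of the form $F_m\times\mathbb Z$.

Both operations preserve the property of having a Droms subgroup of finite index. This is clear for direct products with $\mathbb Z$. For a free product, let $K'\le G'$ and $K''\le G''$ be such subgroups. By the Kurosh theorem, the preimage of $K'\times K''$ under $G'*G''\to G'\times G''$ is a free product of finitely many copies of $K'$, $K''$ and $\mathbb Z$.

So $G$ has a Droms subgroup $K$ of finite index. Put $e=[G:K]!$, so that $g^e\in K$ for all $g$. For finitely generated $H\le G$, Schreier's method computes generators of $H\cap K$ and a transversal for it in $H$. Hence membership in $H$ is decidable by (F2).

Let $k=\operatorname{ord}_{H\cap K}(g^e)$. If $k=0$, then $\operatorname{ord}_H(g)=0$. Otherwise $\operatorname{ord}_H(g)$ divides $ek$. Theorem A now shows that the spectrum of $H$ is finite and that $\operatorname{ord}_H(g)$ is computable. ∎

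Theorem B(1) concerns a varying subgroup. We leave open whether a single finitely generated subgroup of $A(P_4)$ can have a noncomputable spectrum.
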